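\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{cite}
\usepackage[top=1in, bottom=1in, left=.85in, right=.85in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title{Complete Burning of Pulsating Fronts in a 2D Reactive Boussinesq System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study pulsating fronts of a reactive Boussinesq system with an ignition nonlinearity in a periodic channel with no stress walls. Henderson proved that the temperature behind the front is one if the reaction rate is small and vanishes to order greater than two at the ignition temperature. We show that no restriction on the reaction rate is needed when the ignition temperature or the Rayleigh number is small. For arbitrary values of these parameters, we obtain completely burning fronts both for reactions with small integral and for fast reactions. With no extra hypothesis, we join the temperatures zero and one by a finite chain of pulsating fronts with ordered speeds, whose length is bounded independently of the reaction rate.
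\end{abstract}

\section{Introduction}\label{Intro}

This paper concerns the temperature left behind by a flame that travels through a periodic channel and stirs the fluid by its own buoyancy. The temperature, $T$, and the fluid velocity, $u$, solve the reactive Boussinesq system with a linearized momentum equation,
\begin{equation}\label{the_PDE}
\begin{split}
T_t + u\cdot\nabla T &= \Delta T + f(x,z,T)\\
u_t - \Delta u + \nabla p &= \rho T\hat e\\
\nabla\cdot u &= 0.
\end{split}
\end{equation}
Here $\hat e$ is any unit vector and $\rho>0$ is the Rayleigh number. The channel, $\Omega\subset\R^2$, is a smooth, simply connected domain that is bounded in $z$ and $\ell$-periodic in $x$. Its walls are insulated and carry the no stress condition. That is, if $\eta$ is the unit normal and $\omega=\partial_zu_1-\partial_xu_2$, then
\begin{equation}\label{boundary_conditions}
\frac{\partial T}{\partial\eta}=0,\qquad u\cdot\eta=0,\qquad \omega=0\qquad\mbox{on }\partial\Omega.
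\end{equation}
An ignition nonlinearity is a smooth function $f$ on $\overline\Omega\times[0,1]$, $\ell$-periodic in $x$, such that for some $\theta_0\in(0,1)$ we have $f>0$ on $\Omega\times(\theta_0,1)$ and $f=0$ on $\Omega\times([0,\theta_0]\cup\{1\})$. We usually abbreviate it to $f(T)$. We measure its strength by
\[
F_-=\int_0^1\inf_\Omega f(\cdot,r)\,dr,\qquad F_+=\int_0^1\sup_\Omega f(\cdot,r)\,dr,
\]
and we always assume that $F_->0$, as is done in~\cite{Hen}.

When the flow is prescribed and periodic, the comparison principle is available, and there is a pulsating front joining the temperatures zero and one~\cite{Xin,BH}. The coupling in \eqref{the_PDE} destroys the comparison principle. Fronts have nevertheless been constructed for several versions of the system. In flat channels this was done by Berestycki, Constantin, and Ryzhik~\cite{BCR} with no stress walls, and in~\cite{CLR,Lew,LM} with no slip walls. Henderson~\cite{Hen} treated periodic channels, for the system \eqref{the_PDE}--\eqref{boundary_conditions} with $\rho=1$.

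In all of these works, the temperature behind the front is either one or at most $\theta_0$, and a further hypothesis is used to exclude the second case. In~\cite{Hen} this hypothesis is
\begin{equation}\label{old_condition}
f(T)\leq C_{\Omega,p}(T-\theta_0)_+^p\quad\mbox{with } p>2.
\end{equation}
In flat channels, a small cubic bound is assumed in~\cite{Lew} and small quadratic bounds are assumed in~\cite{BCR,LM}. Thus the reaction must be both slow and degenerate at $\theta_0$. These hypotheses are described as technical in~\cite{BCR,Hen}, and Lewicka and Mucha~\cite{LM} suggest that theirs can be relaxed or omitted. Our aim is to see how far this can be done in the setting of~\cite{Hen}.

\subsubsection*{Pulsating fronts}

A pulsating front, $(c,T,u)$, is a classical solution of \eqref{the_PDE}--\eqref{boundary_conditions} on $\R\times\overline\Omega$, with $0\leq T\leq 1$ and with $u$ and $\nabla u$ bounded, such that $c>0$ and
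\begin{equation}\label{pulsating_front}
(T,u)\Big(t+\frac{\ell}{c},x,z\Big)=(T,u)(t,x-\ell,z),\qquad
\lim_{x\to\pm\infty}(T,u)=(\theta_\pm,0).
\end{equation}
Here $\theta_+<\theta_-$ are constants, and the limits are uniform in $z$ and locally uniform in $t$. The fronts of~\cite{Hen} have $\theta_+=0$. We say that a front is \emph{quenched} if $\theta_-<1$. In that case $\theta_-\leq\theta_0$, by Lemma~\ref{energy} below.

A \emph{terrace} is a finite family of pulsating fronts $(c_k,T_k,u_k)$, $1\leq k\leq m$, where $T_k$ has right limit $\Theta_{k-1}$ and left limit $\Theta_k$, and
\[
0=\Theta_0<\Theta_1<\dots<\Theta_m=1,\qquad c_1\geq c_2\geq\dots\geq c_m.
\]
The order of the speeds means that no front overtakes the one ahead of it. This notion comes from the theory of scalar equations~\cite{FM,DGM}. It has also been used for a two-tube model of gravitational fingering~\cite{PTE}.

\subsubsection*{The moving frame}

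In the proofs we take $\ell=1$, which a dilation allows, and we flatten the channel. The map $e^{2\pi i(x+iz)}$ sends $\Omega$ to a smooth, bounded, doubly connected domain, and this is conformal to an annulus. Taking logarithms, we get a conformal map from a strip $\Sigma=\R\times(0,\lambda)$ onto $\Omega$ that commutes with the unit translation. Its Jacobian, $J$, is smooth, positive, and periodic on $\overline\Sigma$. From now on $\xi=(x,y)$ denotes a point of the strip.

The velocity of a front has a stream function, $\Psi$, that vanishes on both walls. With $\nabla^\perp=(\partial_y,-\partial_x)$, the system becomes
\begin{equation}\label{flat}
\begin{gathered}
LT:=JT_t+v\cdot\nabla T-\Delta T=Jf(T),\qquad v=\nabla^\perp\Psi,\\
J\omega_t-\Delta\omega=\rho\, b\cdot\nabla T,\qquad \Delta\Psi=J\omega,\\
T_y=\omega=\Psi=0\quad\mbox{on }\partial\Sigma.
\end{gathered}
\end{equation}
The field $b$ is $-\nabla^\perp$ of the height in the direction $\hat e$, so it is smooth, periodic, and divergence free. Conversely, since $\Omega$ is simply connected, a smooth solution of \eqref{flat} gives one of \eqref{the_PDE}--\eqref{boundary_conditions}. When convenient, we reflect $T$, $J$, and $f$ evenly and $\Psi$ oddly across the walls. The first equation then holds on $\R\times\R^2$.

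Let $\tau=1/c$ and $s=x-ct$. We say that a function \emph{pulsates with speed $c$} if it is invariant under $(t,x)\mapsto(t+\tau,x+1)$. A \emph{cell} is a set $K_{x_0}=(x_0,x_0+1)\times(0,\lambda)$, and a \emph{box} is the product of a unit time interval and a cell. For a pulsating function $h$ we write
\[
\iint h=\int_\R\int_{K_{x_0}}h\,d\xi dt=\int_0^\tau\int_\Sigma h\,d\xi dt,\qquad \|h\|^2=\iint|h|^2.
\]
The area of one period of the channel is $|\Omega_p|=\int_{K_0}J$.

\subsubsection*{The main result}

\begin{thm}\label{the_theorem}
There are positive constants $C_\Omega$ and $C_{\Omega,\rho}$, depending only on the indicated quantities, such that the following hold for every ignition nonlinearity $f$.
\begin{enumerate}
\item[(a)] There is a terrace of $m\leq 1+C_\Omega\rho^2\theta_0$ smooth fronts, with $c_m\geq\sqrt{F_-}/C_\Omega$.
\item[(b)] If $(c,T,u)$ is a quenched front, then
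\[
\theta_--\theta_+\geq\frac1{C_\Omega\rho^2},\qquad F_+\geq\frac1{C_{\Omega,\rho}},\qquad c\leq C_{\Omega,\rho}\log^4(2+\|f\|_\infty).
\]
\item[(c)] There is a smooth pulsating front with $\theta_+=0$ and $\theta_-=1$ if any one of the following holds:
\[
\mbox{\rm (i) }\ \rho^2\theta_0<\frac1{C_\Omega},\qquad
\mbox{\rm (ii) }\ F_+<\frac1{C_{\Omega,\rho}},\qquad
\mbox{\rm (iii) }\ F_->(C_\Omega C_{\Omega,\rho})^2\log^8(2+\|f\|_\infty).
\]
In cases {\rm (i)} and {\rm (ii)}, every pulsating front has $\theta_-=1$.
\end{enumerate}
\end{thm}

Let us compare this with~\cite{Hen}, taking $\rho=1$. By (i), hypothesis \eqref{old_condition} can be deleted when $\theta_0$ is below a threshold that depends only on $\Omega$. Replacing $\Omega$ by $\eps\Omega$ amounts to replacing $\rho$ by $\eps^3\rho$ and $f$ by $\eps^2f$. So in any sufficiently small dilate of a channel, \eqref{old_condition} can be deleted for all $\theta_0$. In an arbitrary channel, (ii) lowers the exponent in \eqref{old_condition} to $p=0$, with a suitable constant, and it even allows $f$ to be large on a narrow range of temperatures. Finally, (iii) covers fast reactions, which no smallness hypothesis can reach. Together, (ii) and (iii) show that for every $\Omega$, $\rho$, and $f$, the reaction $Mf$ admits a front joining zero and one for all $M$ outside a compact subset of $(0,\infty)$.

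We do not decide whether a single front joining zero and one exists when (i)--(iii) all fail. In that range we obtain only the terrace in (a).

The proof does not use the existence result of~\cite{Hen}. In Section~\ref{general_bounds} we collect bounds that hold for all fronts. In Section~\ref{quenched_fronts} we prove (b). Multiplying the equation by $T_t$ shows that, for a quenched front, $T_t$ is controlled by the flow, with no contribution from $f$. The flow is controlled by the oscillation of $T$ on cells. The main new estimate, Proposition~\ref{oscillation}, closes the loop by bounding this oscillation by $T_t$. It uses only the sign of $f$ and is uniform in the speed.

In Section~\ref{construction} we build the terrace. Instead of treating the speed as an unknown, we prescribe a speed that increases slowly along the channel. This idea is adapted from the self-similar viscosity method of Dafermos~\cite{Daf} for conservation laws. In the limit the solution breaks into fronts, and the first inequality in (b) bounds their number.

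\section{Bounds for General Fronts}\label{general_bounds}

Throughout, $C$ and $\gamma$ denote positive constants that depend only on $\Omega$, while $C_\rho$ may also depend on $\rho$. None of them depends on $f$, $\theta_0$, or $c$.

\subsubsection*{A bound on fluid velocity by temperature}

For $g$ defined on $\Sigma$ and $Z$ defined on $\R\times\Sigma$, let
\[
[g]=\sup_{x_0\in\R}\,\inf_{k\in\R}\|g-k\|_{L^2(K_{x_0})},\qquad [Z]=\sup_t\,[Z(t,\cdot)].
\]

\begin{lem}\label{flow}
Let $Z$ be bounded and continuous. The equations for $\omega$ and $\Psi$ in \eqref{flat}, with $Z$ in place of $T$, have a unique bounded solution. It has the form
\[
\Psi(t)=\rho\int_0^\infty S_\sigma Z(t-\sigma)\,d\sigma,
\]
where the linear operators $S_\sigma$ commute with the unit translation and satisfy
\begin{equation}\label{S_bounds}
\|S_\sigma g\|_{C^1}\leq C\sigma^{-3/4}e^{-\gamma\sigma}[g],\qquad
\|S_\sigma g\|_{L^2(\Sigma)}\leq C\sigma^{-1/2}e^{-\gamma\sigma}\|g\|_{L^2(\Sigma)}.
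\end{equation}
In particular,
\begin{equation}\label{v_bound}
\lambda^{-1}\|\Psi\|_\infty\leq\|v\|_\infty\leq C\rho[Z].
\end{equation}
If $Z_n\to Z$ boundedly and locally uniformly, then $\Psi_n\to\Psi$ and $v_n\to v$ locally uniformly.
\end{lem}
\begin{proof}
For small $\gamma$, the functions $e^{-\gamma t\pm\gamma x}(1+y(\lambda-y))$ are supersolutions of $J\partial_t-\Delta$. This gives the uniqueness of $\omega$, and that of $\Psi$ is classical. Let $H(\sigma,\xi,\xi')$ be the Dirichlet heat kernel of this operator. We have
\[
|H|+|\nabla_{\xi'}H|\leq
\begin{cases}
C\sigma^{-3/2}e^{-\gamma|\xi-\xi'|^2/\sigma}&\mbox{if }\sigma\leq1\\
Ce^{-\gamma\sigma-\gamma|\xi-\xi'|}&\mbox{if }\sigma\geq1.
\end{cases}
\]
The first bound is standard~\cite[Ch.~IV]{LSU}. The second follows from the first by comparison with the supersolutions above and local gradient estimates. Duhamel's formula reads $\omega(t)=\rho\int_0^\infty H_\sigma Z(t-\sigma)d\sigma$, where
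\[
H_\sigma g=-\int_\Sigma \nabla_{\xi'}H\cdot b\,g\,d\xi'=-\sum_j\int_\Sigma\nabla_{\xi'}(\chi_jH)\cdot b\,(g-k_j)\,d\xi'.
\]
Here $\chi_j$ is a uniform partition of unity subordinate to the cells $K_{j/2}$. The constants $k_j$ are arbitrary, because $\nabla\cdot b=0$ and $H$ vanishes on the walls.

The majorant of the kernel has $L^1$ norm at most $C\sigma^{-1/2}e^{-\gamma\sigma}$. The sum of its $L^{4/3}$ norms on unit squares is at most $C\sigma^{-3/4}e^{-\gamma\sigma}$. By Young's inequality, $H_\sigma$ has norm at most $C\sigma^{-1/2}e^{-\gamma\sigma}$ on $L^2$ and on $L^\infty$, and $\|H_\sigma g\|_{L^4(K_{x_0})}\leq C\sigma^{-3/4}e^{-\gamma\sigma}[g]$ for every cell. Now let $S_\sigma=\Delta^{-1}JH_\sigma$. The Dirichlet Green's function of $\Sigma$ and its gradient are bounded by $C|\xi-\xi'|^{-1}e^{-\gamma|\xi-\xi'|}$, which is locally in $L^{4/3}$. This proves \eqref{S_bounds}. The last claim follows from the same bounds and the exponential decay of the kernels.
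\end{proof}

Thus every solution of \eqref{flat} with $0\leq T\leq1$ and bounded $\omega$ and $\Psi$ has $\|v\|_\infty\leq C\rho$. By local parabolic and elliptic estimates, it is smooth with bounded derivatives of all orders, and
\begin{equation}\label{lipschitz}
\|\nabla T\|_\infty\leq C_\rho(1+\|f\|_\infty).
\end{equation}
On large scales we use the following form of the estimates of Nash and Aronson.

\begin{lem}\label{nash}
Let $L$ be the operator associated with a front, extended to $\R\times\R^2$.
\begin{enumerate}
\item[(a)] If $U\geq0$ is bounded and $LU\leq0$, then for every $\sigma>0$,
\[
U(t,\xi)\leq\frac{C_\rho}{\sigma}\int_{\R^2}e^{-|\xi-\xi'|^2/(C_\rho\sigma)}U(t-\sigma,\xi')\,d\xi'.
\]
\item[(b)] If $0\leq U\leq 1$ and $LU=0$ in $(t_0-R^2,t_0]\times B_R$, then for $r<R$ the oscillation of $U$ on $(t_0-r^2,t_0]\times B_r$ is at most $C_\rho(r/R)^{1/C_\rho}$.
\end{enumerate}
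\end{lem}
\begin{proof}
We have $LU=JU_t-\nabla\cdot(\nabla U+\Psi\nabla^\perp U)$. Let $\bar J(x)$ be the mean of $J$ in $y$. The map
\[
(x,y)\mapsto\Big(\int_0^x\bar J(x')dx',\ \frac1{\bar J(x)}\int_0^yJ(x,y')dy'\Big)
\]
is bi-Lipschitz on $\R^2$ and has Jacobian $J$. It turns $J^{-1}L$ into $\partial_t-\nabla\cdot A\nabla$, where $A$ is bounded and uniformly elliptic, though not symmetric. The Gaussian upper bound for the fundamental solution and the scale invariant H\"older estimate hold for such operators~\cite{Osada}; see also~\cite{SSSZ}. These are (a) and (b).
\end{proof}

\subsubsection*{The limits of the temperature and a lower bound on the speed}

We state the next lemma for a general heat source, as this is needed in Section~\ref{construction}. The bound on the speed is a weighted version of an argument from~\cite{CKOR}.

\begin{lem}\label{energy}
Let $T$ and $\Psi$ pulsate with speed $c>0$ and satisfy their boundary conditions in \eqref{flat}. Suppose that $0\leq T\leq1$, that $v=\nabla^\perp\Psi$ is bounded, and that $LT=Jq$ with $q$ bounded and $q\geq f(T)$. Suppose either that $\|\nabla T\|<\infty$ or that $T$ has constant limits $\theta_\pm$ as $s\to\pm\infty$. Then both are true, $\theta_\pm\in[0,\theta_0]\cup\{1\}$, and for every continuous $g\geq0$,
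\begin{equation}\label{balance}
\iint Jq=|\Omega_p|(\theta_--\theta_+),\qquad
\iint g(T)|\nabla T|^2\leq|\Omega_p|(\theta_--\theta_+)\int_0^{\sup T}g(r)\,dr.
\end{equation}
If $\theta_+<\theta_-=1$, then $c\geq\sqrt{F_-}/C_0$, where $C_0$ depends only on $\Omega$.
\end{lem}
\begin{proof}
Let $W=\Phi(T)$ with $\Phi\in C^2$, and let $\zeta(s)$ be Lipschitz with compact support. Integrating $\zeta LW$ by parts gives
\begin{equation}\label{identity}
\iint\zeta\big(\Phi'(T)Jq-\Phi''(T)|\nabla T|^2\big)=\iint\zeta'\big(cJW+W_x+\Psi W_y\big).
\end{equation}
For $r<r'$, let $\zeta_{r,r'}\geq0$ be the compactly supported function with derivative $\mathbf 1_{(r,r+1)}-\mathbf 1_{(r',r'+1)}$. Define the mean temperature
\begin{equation}\label{mean}
A(r)=\frac{c}{|\Omega_p|}\iint_{\{r<s<r+1\}}JT.
\end{equation}
By parabolic regularity, $T$ and $\nabla T$ are uniformly continuous. Hence $\nabla T\to0$ as $|s|\to\infty$ under either assumption. With $\Phi(T)=T$, identity \eqref{identity} becomes
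\[
\iint\zeta_{r,r'}Jq=|\Omega_p|\big(A(r)-A(r')\big)+o(1)\qquad\mbox{as }|r|,|r'|\to\infty.
\]
So $q$ is integrable and $A$ has limits $\theta_\pm$. Any limit of $T(\cdot+t_n,\cdot)$ with $t_n\to\mp\infty$ has no gradient and no source. It is therefore the constant $\theta_\pm$, and $f(\cdot,\theta_\pm)\equiv0$. This proves the statements on the limits and the first part of \eqref{balance}. For the second part, use \eqref{identity} with $\Phi'(r)=\int_0^rg$ and note that $\Phi(\theta_-)\geq\Phi(\theta_+)$.

Finally, let $\theta_+<\theta_-=1$ and take $g(r)=\inf_\Omega f(\cdot,r)$. At each time, $T$ takes every value in $(\theta_0,1)$ on each horizontal line. Thus
\[
\tau\lambda F_-\leq\iint g(T)|T_x|\leq\Big(\iint q\Big)^{1/2}\Big(\iint g(T)|\nabla T|^2\Big)^{1/2}\leq C\sqrt{F_-}.\qedhere
\]
\end{proof}

\begin{lem}\label{minimum}
Every pulsating front satisfies $T\geq\theta_+$ and $\min_{\{s=0\}}T\leq\theta_-$.
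\end{lem}
\begin{proof}
An infimum below $\theta_+$ would be attained, which the strong maximum principle forbids. Suppose that $\min_{\{s=0\}}T>\theta_-$. Choose a convex, non-increasing $\Phi$ with $\Phi(\theta_-)>0$ that vanishes on the values taken by $T$ near $\{s=0\}$. Let $\zeta$ rise linearly from $0$ to $1$ on $(r,r+1)$ and return to $0$ near $s=0$. The left side of \eqref{identity} is non-positive, while the right side tends to $|\Omega_p|\Phi(\theta_-)>0$ as $r\to-\infty$.
\end{proof}

\section{Bounds for Quenched Fronts}\label{quenched_fronts}

In this section $T$ is a quenched front. By \eqref{balance}, $f(T)\not\equiv0$. So $T$ attains its maximum, and
\[
\theta_+<\theta_-\leq\theta_0<\max T.
\]
We first prove two bounds that form a closed loop with \eqref{v_bound}. We then sharpen the first of them for slow reactions, and we finish with the bound on the speed.

\subsubsection*{A bound on the time derivative by fluid velocity}

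\begin{lem}\label{time_derivative}
A quenched front satisfies $\|T_t\|\leq C\|v\|_\infty\|\nabla T\|\leq C_\rho$ and
\begin{equation}\label{dissipation}
\iint JT_t^2=-\iint T_t\,v\cdot\nabla T.
\end{equation}
\end{lem}
\begin{proof}
Multiplying the equation by $\zeta T_t$, where $\zeta=\zeta_{-r,r}$, we find
\[
\iint\zeta T_t(JT_t+v\cdot\nabla T)=\iint\zeta'\Big(cJ\int_0^Tf(\xi,\theta)d\theta-\frac c2|\nabla T|^2-T_tT_x\Big).
\]
Since $\theta_\pm\leq\theta_0$, the right side tends to zero as $r\to\infty$. The claims follow from the Cauchy--Schwarz inequality and \eqref{balance}.
\end{proof}

\subsubsection*{A bound on the oscillation by the time derivative}

A bounded superharmonic function in an insulated strip is constant. The next proposition is a quantitative version of this fact for pulsating functions. Let $d$ be the supremum of $\|\nabla T\|_{L^2(Q)}$ over all boxes $Q$, so that $d\leq\|\nabla T\|$.

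\begin{prop}\label{oscillation}
A quenched front satisfies $[T]\leq CE$, where
\[
E=\|T_t\|+\|v\|_\infty\big(d\,\|\nabla T\|\big)^{1/2}.
\]
\end{prop}
\begin{proof}
\textit{Step 1: the mean slope.} Write $\langle h\rangle(t,x)=\int_{K_x}h(t,\xi)d\xi$, and set $I=\langle T\rangle$ and $j=-\langle\Psi T_y\rangle$. Integrating the equation over $K_x$ and using $f\geq0$, we get
\begin{equation}\label{one_sided}
I_{xx}\leq\langle JT_t\rangle+j_x.
\end{equation}
For functions of $(t,x)$, let $\|\cdot\|$ be the norm of $L^2((0,\tau)\times\R)$. Then
\[
\|I_t\|+\|\langle JT_t\rangle\|\leq C\|T_t\|,\qquad \|j\|\leq C\|v\|_\infty\|\nabla T\|,\qquad\|I_x\|\leq C\tau\|T_t\|.
\]
The last bound holds because $T(t,x+1,y)-T(t,x,y)=T(t-\tau,x,y)-T(t,x,y)$.

Fix $(t_0,x_0)$. For $r\geq1$, let $Q_r$ be either of the rectangles $\{(t_0+r^2t,x_0\pm rx):0<t,x<1\}$. It contains at most $1+\min(r,r^2/\tau)$ points of any orbit $\{(t+k\tau,x+k):k\in\Z\}$. Hence the average of a pulsating function $h$ over $Q_r$ obeys
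\begin{equation}\label{average}
\avg_{Q_r}|h|\leq\Big(r^{-3/2}+\min\big(r^{-1},(r\tau)^{-1/2}\big)\Big)\|h\|.
\end{equation}
Covering $Q_r$ by unit squares also gives $\avg_{Q_r}|j|\leq C\|v\|_\infty d$. The geometric mean of the two bounds on $j$ yields $\avg_{Q_r}|j|\leq Cr^{-1/2}E$.

Choose $0\leq\varphi\in C_c^\infty(0,1)$ with integral one and $\varphi(1-x)=\varphi(x)$, and define
\[
P_\pm(r)=\int_0^1\!\!\int_0^1I_x(t_0+r^2t,x_0\pm rx)\,\varphi(t)\varphi(x)\,dtdx.
\]
We differentiate in $r$, use \eqref{one_sided}, and integrate by parts in $x$. With the same arguments in the integrand,
\begin{align*}
\pm P_\pm'(r)&=\int_0^1\!\!\int_0^1\big(-2tI_t\,\varphi'(x)+xI_{xx}\,\varphi(x)\big)\varphi(t)\,dtdx\\
&\leq C\avg_{Q_r}\Big(|I_t|+|\langle JT_t\rangle|+\frac{|j|}r\Big)\leq C\big(r^{-3/2}+(r\tau)^{-1/2}\big)E.
\end{align*}
Let $R=\max(1,\tau)$. The integral of the right side over $[1,R]$ is at most $CE$. Also, \eqref{average} gives $|P_\pm(R)|\leq CR^{-1}\|I_x\|\leq CE$. Therefore $P_+(1)\geq-CE$ and $P_-(1)\leq CE$. By the symmetry of $\varphi$, the value of $P_+(1)$ at $x_0$ equals the value of $P_-(1)$ at $x_0+1$. Calling this number $P(x_0)$, we conclude that $|P(x_0)|\leq CE$ for all $t_0$ and $x_0$.

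\textit{Step 2: the heat released in a box.} Let $w(\xi)=\int_0^1T(t_0+t,\xi)\varphi(t)dt$, and let
\[
w_k(x)=\int_0^\lambda w(x,y)\cos(k\pi y/\lambda)\,dy.
\]
We have $\Delta w=h-\mu$, where $h$ and $\mu\geq0$ are the corresponding time averages of $JT_t+v\cdot\nabla T$ and $Jf(T)$. On every cell, $\|h\|_{L^1}\leq CE$. The number $P(x_0)$ is the average of $w_0'$ against a fixed probability density, translated to $[x_0,x_0+2]$. Thus
\[
P(x_0+1)-P(x_0-2)=\int_\R\chi w_0''\,dx=\int_\Sigma\chi(h-\mu)\,d\xi,
\]
where $0\leq\chi(x)\leq1$ is supported in $[x_0-2,x_0+3]$ and equals one on $[x_0,x_0+1]$. Since $\mu\geq0$, Step 1 shows that $\mu$, and hence $\Delta w$, has $L^1$ norm at most $CE$ on every cell.

\textit{Step 3: conclusion.} The variation of $w_0'$ on unit intervals is at most $CE$, and its local averages, $P(x_0)$, are bounded by $CE$. So $|w_0'|\leq CE$. For $k\geq1$, the function $w_k$ is bounded, and $w_k''-(k\pi/\lambda)^2w_k$ has $L^1$ norm at most $CE$ on unit intervals. Convolving with the Green's function of this equation gives $|w_k|\leq CE/k$. Parseval's identity now yields $[w]\leq CE$. To finish, note that $\|T(t_0)-w\|_{L^2(K_{x_0})}\leq\|T_t\|$.
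\end{proof}

\begin{cor}\label{gap}
A quenched front satisfies $\theta_--\theta_+\geq1/(C\rho^2)$.
\end{cor}
\begin{proof}
Proposition~\ref{oscillation}, Lemma~\ref{time_derivative}, \eqref{v_bound}, and \eqref{balance} give
\[
[T]\leq C\|v\|_\infty\|\nabla T\|\leq C\rho\,(\theta_--\theta_+)^{1/2}\,[T].
\]
Since $T(t,\cdot)$ is bounded and not constant, $0<[T]<\infty$.
\end{proof}

\subsubsection*{Slow reactions}

When $\rho$ is large, the smallness needed to close the loop has to come from $f$. We first show that a quenched front is locally almost constant when $F_+$ is small. This takes some care, as $f$ need not be small pointwise.

\begin{lem}\label{flatness}
Fix $\rho$. Let $T_n$ be quenched fronts for nonlinearities $f_n$ with ignition temperatures $\theta_{0,n}$, and suppose that $F_+(f_n)\to0$. Then $\max T_n-\theta_{0,n}\to0$, and the oscillation of $T_n$ on a box tends to zero, uniformly over all boxes.
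\end{lem}
\begin{proof}
It is enough to argue along a subsequence, so we assume that $\max T_n\to\theta^*$. We work on $\R\times\R^2$ and suppress the dependence of $L$ on $n$. Let $g_n(r)=\sup_\Omega f_n(\cdot,r)$ and $\mu_n=F_+(f_n)^{1/4}$. Define $w_n=\Gamma_n(T_n)$, where
\[
\Gamma_n(0)=0,\qquad\Gamma_n'(r)=\exp\Big(\|J\|_\infty\,\mu_n^{-2}\int_0^rg_n\Big).
\]
Then $1\leq\Gamma_n'\leq1+\eps_n$ with $\eps_n\to0$, so $T_n\leq w_n\leq T_n+\eps_n$. For large $n$,
\begin{equation}\label{conditional}
Lw_n\leq\|J\|_\infty\,\Gamma_n'(T_n)g_n(T_n)\Big(1-\frac{|\nabla T_n|^2}{\mu_n^2}\Big)\leq0\qquad\mbox{wherever }|\nabla w_n|\geq2\mu_n.
\end{equation}

\textit{Step 1: compactness.} We double the variables as in~\cite{IL}. Let $\psi(r)=2(1-e^{-kr})$ with $k\geq1$. We claim that if $k=C_\rho$ is large, then for all large $n$,
\begin{equation}\label{two_point}
w_n(t,\xi)-T_n(t,\xi')-\psi(|\xi-\xi'|)\leq\eps_n\qquad\mbox{when }|\xi-\xi'|\leq1.
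\end{equation}
This holds if $|\xi-\xi'|\in\{0,1\}$, and in the limit $|s|\to\infty$. If it fails somewhere, then by periodicity the left side has a maximum at a point with $r=|\xi-\xi'|\in(0,1)$. Set $e=(\xi-\xi')/r$, $a=J(\xi)^{-1/2}$, and $a'=J(\xi')^{-1/2}$. At the maximum the two time derivatives agree, and both gradients equal $\psi'(r)e$, whose length is at least $2ke^{-k}$. So \eqref{conditional} applies. Together with $LT_n\geq0$, it gives the first inequality in
\[
-C_\rho\psi'(r)\leq a^2\Delta w_n(t,\xi)-a'^2\Delta T_n(t,\xi')\leq(a+a')^2\psi''(r)+(a-a')^2\frac{\psi'(r)}r.
\]
The second is the second derivative test in the directions $(ae,-a'e)$ and $(ae^\perp,a'e^\perp)$. Since $|a-a'|\leq Cr$ and $\psi''=-k\psi'$, this is impossible for large $k$, and \eqref{two_point} follows.

Averaging \eqref{two_point} over a ball of radius $r\leq1$ and using $\|\partial_tT_n\|\leq C_\rho$, we also get
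\[
|T_n(t,\xi)-T_n(t',\xi)|\leq C_\rho\big(r+\eps_n+r^{-1}|t-t'|^{1/2}\big).
\]
Hence, after any translations in $t$ and integer translations in $x$, a subsequence of $T_n$ converges locally uniformly to a continuous function $T_\infty\leq\theta^*$.

\textit{Step 2: for each $t_0$, either $T_\infty(t_0,\cdot)\equiv\theta^*$ or $T_\infty(t_0,\cdot)<\theta^*$ everywhere.} Suppose that $T_\infty(t_0,\xi_0)<\theta^*$. Choose $r,\delta>0$ so that $T_\infty\leq\theta^*-2\delta$ on $[t_0-r,t_0]\times\overline B_r(\xi_0)$. For $R>r$, let
\[
h=\frac Rr(t-t_0+r)-|\xi-\xi_0|,\qquad\phi=\theta^*-\delta e^{-\alpha R}(e^{\alpha h}-1),
\]
and let $D$ be the compact set $\{t\leq t_0,\ |\xi-\xi_0|\geq r,\ h\geq0\}$. On $D$ we have $|\nabla\phi|\geq\delta\alpha e^{-\alpha R}$ and
\[
L\phi=\delta\alpha e^{\alpha(h-R)}(\alpha-Lh)>0,
\]
provided that $\alpha$ is large, independently of $n$. For large $n$, \eqref{conditional} forces the maximum of $w_n-\phi$ over $D$ to lie where $h=0$ or $|\xi-\xi_0|=r$. There, $w_n-\phi\leq o(1)$. So $T_\infty\leq\phi$ on $D$, and $T_\infty(t_0,\cdot)<\theta^*$ in $B_R(\xi_0)$. The radius $R$ was arbitrary.

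\textit{Step 3: $\theta_{0,n}\to\theta^*$.} The period may tend to infinity, so we first control the change of a front during one period. Pick $t_*\in[-\tau,0]$ with $\tau\|\nabla T(t_*)\|_{L^2(\Sigma)}^2\leq\|\nabla T\|^2$, and let $W=T-T(t_*)$. Then
\[
\frac12\frac d{dt}\int_\Sigma JW^2\,d\xi=\int_\Sigma\big(-\nabla W\cdot\nabla T+\Psi\,\nabla^\perp W\cdot\nabla T+Jf(T)W\big)\,d\xi.
\]
We integrate this from $t_*$ over at most two periods and use \eqref{balance}. The result is
\begin{equation}\label{one_period}
\|T(t)-T(0)\|_{L^2(\Sigma)}\leq C_\rho\qquad\mbox{for }0\leq t\leq\tau.
\end{equation}

Translate $T_n$ so that its maximum lies in $\{0\}\times\overline K_0$, and let $U_n=\max T_n-T_n$. By Step 2, $U_n(0,\cdot)\to0$ locally uniformly. By Lemma~\ref{minimum}, there are $t_n\in[0,\tau_n]$ and $\xi_n\in\overline K_0$ with $T_n(t_n,\xi_n)\leq\theta_{0,n}$. It is enough to show that $U_n(t_n,\xi_n)\to0$, and for this we may assume that $t_n>0$. Fix $R\geq1$, apply Lemma~\ref{nash}(a) with $\sigma=\min(t_n,R^2)$, and write
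\[
U_n(t_n-\sigma)\leq U_n(0)+|T_n(t_n-\sigma)-T_n(0)|.
\]
The first term contributes $o(1)$. The second vanishes unless $\sigma=R^2$. In that case the Gaussian, summed over the reflected copies of $\Sigma$, has $L^2(\Sigma)$ norm at most $C_\rho R^{-1/2}$. So \eqref{one_period} gives $U_n(t_n,\xi_n)\leq o(1)+C_\rho R^{-1/2}$, and we let $R\to\infty$.

\textit{Step 4: every limit $T_\infty$ is constant.} Suppose that $T_\infty(t_0,\xi_0)<\theta^*$. Then $T_\infty<\theta^*$ for all $t\leq t_0$. Otherwise Step 2 would give $T_\infty(t_1,\cdot)\equiv\theta^*$ for some $t_1<t_0$, and Lemma~\ref{nash}(a), applied to $\max T_n-T_n$, would give $T_\infty(t_0,\cdot)\equiv\theta^*$. By Step 3, $LT_n=0$ on any fixed cylinder $(t_0-R^2,t_0]\times B_R$ for large $n$. Letting $n\to\infty$ and then $R\to\infty$ in Lemma~\ref{nash}(b), we see that $T_\infty$ is constant on $\{t\leq t_0\}$. So $T_\infty$ takes at most one value other than $\theta^*$. Being continuous, it is constant. Since the translations were arbitrary, the lemma follows.
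\end{proof}

\begin{prop}\label{slow}
If there is a quenched front, then $F_+\geq1/C_\rho$.
\end{prop}
\begin{proof}
If not, there is a sequence as in Lemma~\ref{flatness}. We drop the index $n$. On a box, $T$ ranges over an interval of length $o(1)$, so the second part of \eqref{balance} shows that $d=o(1)$.

Fix $\delta\in(0,1)$. Let $0\leq\chi\leq1$ be smooth, equal to one on $(-\infty,\theta_0-2\delta]$ and to zero on $[\theta_0-\delta,\infty)$, with $|\chi'|^2+|\chi''|\leq C/\delta^2$. Below, $\chi$ stands for $\chi(T)$. Around any point where $T\leq\theta_0-\delta$ there is a unit cylinder on which $LT=0$ and $T$ has oscillation $o(1)$. Hence $|\nabla T|\leq G$ on $\{T\leq\theta_0-\delta\}$, where $G=o(1)$.

On $\{T<\theta_0\}$ we have $LT=0$, and $V=T_t$ solves $LV=-\nabla^\perp\Psi_t\cdot\nabla T$. Multiplying by $\chi^2V$ gives
\[
\iint\chi^2|\nabla V|^2+4\iint\chi\chi'\,V\,\nabla V\cdot\nabla T+\iint(\chi\chi')'\,V^2|\nabla T|^2=\iint\chi^2\,\Psi_t\,\nabla^\perp V\cdot\nabla T.
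\]
Here and in the next computation one first integrates with the weight $\zeta_{-r,r}$. The terms containing its derivative have a factor $V$, so they vanish as $r\to\infty$. The second bound in \eqref{S_bounds} and Minkowski's inequality give $\|\Psi_t\|\leq C_\rho\|V\|$. It follows that $\|\chi\nabla V\|\leq C_\rho G\|V\|/\delta$.

We now split the right side of \eqref{dissipation} with $\chi$ and integrate by parts in the cold region. Since $\nabla^\perp T\cdot\nabla T=0$, no derivative of $\chi$ appears:
\[
\iint JV^2=-\iint(1-\chi)\,V\,v\cdot\nabla T+\iint\chi\,\Psi\,\nabla^\perp V\cdot\nabla T.
\]
By \eqref{balance}, $\|(1-\chi)\nabla T\|^2\leq C(\max T-\theta_0+2\delta)\leq C\delta+o(1)$. Therefore
\[
\|T_t\|\leq C_\rho\big(\sqrt\delta+o(1)\big)\|v\|_\infty.
\]
Inserting this and $d=o(1)$ into Proposition~\ref{oscillation}, and using \eqref{v_bound}, we get $[T]\leq C_\rho(\sqrt\delta+o(1))[T]$. This is a contradiction if $\delta$ is small.
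\end{proof}

\subsubsection*{An upper bound on the front speed}

The bound on $T_t$ in Lemma~\ref{time_derivative} does not depend on $f$. So the leading edge of a fast quenched front has no time to heat up, except on a very small set. In two dimensions this set must be exponentially small, which \eqref{lipschitz} limits.

\begin{prop}\label{speed}
A quenched front satisfies $c\leq C_\rho\log^4(2+\|f\|_\infty)$.
\end{prop}
\begin{proof}
We may assume that $c\geq C_\rho$ is large. Translate in time so that $T\leq\theta_0$ for $s\geq0$, with equality at a point $(t_0,x_0,y_0)$ where $s=0$. Let $U=T-\theta_+\geq0$.

We first show that $U$ is small near the leading edge. For small $\gamma$, the function $e^{-\gamma cs}$ is a supersolution of $L$. Since $LU=0$ for $s>0$, the maximum principle gives $U\leq e^{-\gamma cs}$ there. At a fixed $\xi$, the variable $s$ crosses $[-3,1]$ in time $4\tau$, so
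\[
U(t,\xi)\leq e^{-\gamma c}+2\sqrt\tau\,\|T_t(\cdot,\xi)\|_{L^2(\R)}\qquad\mbox{for }-3\leq s\leq1.
\]
Together these give $\iint_{\{s>-3\}}U^2\leq C_\rho\tau^2$. Next, use \eqref{identity} with $W=U-U^2/2$ and with a weight $\zeta$ that rises smoothly from $0$ to $1$ on $(-3,-2)$. The cutoff at $s=+\infty$ contributes nothing in the limit, and we obtain
\[
\iint_{\{s>-2\}}|\nabla T|^2\leq\iint(cJ\zeta'-\zeta''-v_1\zeta')W\leq C_\rho\,c\iint_{\{-3<s<-2\}}U\leq C_\rho\tau^{1/2}.
\]
For $x\in(x_0-2,x_0-1)$, let $\alpha(x)$ and $\beta(x)$ be the norms of $T_t(\cdot,x,\cdot)$ and of $(|U|+|U_y|)(\cdot,x,\cdot)$ in $L^2((-\infty,t_0)\times(0,\lambda))$. These slices lie in $\{s>-2\}$, so
\begin{equation}\label{slices}
\int_{x_0-2}^{x_0-1}\alpha(x)\beta(x)\,dx\leq C_\rho\tau^{1/4}.
\end{equation}

Each slice contains a point where $T\geq\theta_0$. Indeed, the part of $\{T\geq\theta_0\}$ with $t\leq t_0$ that lies on or to the right of the slice is compact and non-empty. If its earliest point were not on the slice, the strong maximum principle would make $T$ equal to $\theta_0$ at earlier times. At such a point, $(t,x,y)$, Corollary~\ref{gap} gives $U\geq\theta_--\theta_+\geq1/C_\rho$.

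We conclude with an interpolation of Brezis--Gallouet type~\cite{BG}. Let $U_k(t)$ be the cosine coefficients of $U(t,x,\cdot)$. For any $N\geq2$,
\[
\sum_{k\leq N}(1+k)U_k(t)^2=2\int_{-\infty}^t\sum_{k\leq N}(1+k)U_kU_k'\,dt'\leq C\alpha(x)\beta(x).
\]
Splitting the cosine series at $N$ and using the Cauchy--Schwarz inequality, we find
\[
\frac1{C_\rho}\leq\sum_k|U_k(t)|\leq C\big(\alpha(x)\beta(x)\log N\big)^{1/2}+CN^{-1/2}\|\nabla T\|_\infty.
\]
By \eqref{lipschitz}, the last term can be absorbed with $N=C_\rho(2+\|f\|_\infty)^2$. Hence $1\leq C_\rho\alpha(x)\beta(x)\log(2+\|f\|_\infty)$. Integrating in $x$ and using \eqref{slices} finishes the proof.
\end{proof}

\section{Solutions with a Slowly Varying Speed}\label{construction}

We now fix $f$ and $\rho$ and construct the terrace. In this section time is measured in units of the period. Thus $s=x-t$, all functions pulsate with speed one, and $\iint$ is taken with $\tau=1$. The true speed appears as a coefficient of the time derivative. For a constant speed $c$, the stream function generated by a temperature $Z$ is
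\[
\Psi^c[Z](t)=\rho\int_0^\infty S_\sigma Z(t-c\sigma)\,d\sigma.
\]

Let $c_-=\sqrt{F_-}/(2C_0)$, with $C_0$ as in Lemma~\ref{energy}, and let $c_+>c_-$ be chosen below. For a positive integer $n$, define
\[
c^n(s)=c_-+(c_+-c_-)\min(1,s_+/n),\qquad\Psi_n[Z]=\sum_{k\in\Z}\chi(s-k)\,\Psi^{c^n(k)}[Z],
\]
where the functions $\chi(\cdot-k)$ form a smooth partition of unity with compact supports. Then $\Psi_n[Z]$ vanishes on the walls. By \eqref{S_bounds}, if $0\leq Z\leq1$ then $|\nabla\Psi_n[Z]|\leq V_0$, where $V_0=C\rho$ does not depend on $c_\pm$ or $n$.

Let $\Lambda>0$ be a Lipschitz constant of $f$ in $T$, and let $N(r)=\Lambda r+f(\xi,r)$. This function is non-decreasing, with $N(1)=\Lambda$ and $0\leq N(r)\leq2\Lambda r$. We fix $c_+$ so large that $Jc_+\geq V_0+1+\Lambda J$. To hold the temperature near one on the left, we use the function $\beta(s)=\min(1,(-s)_+)$.

\subsubsection*{The approximate problem}

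\begin{lem}\label{approximate}
For each $n$ there is a pulsating function $0\leq T_n\leq1$, with the Neumann condition on the walls, that is a strong solution of
\begin{equation}\label{approximate_problem}
c^n(s)J\partial_tT_n+\nabla^\perp\Psi_n[T_n]\cdot\nabla T_n-\Delta T_n=Jq_n.
\end{equation}
Here $f(T_n)\leq q_n\leq\Lambda$, and $q_n=f(T_n)$ for $s\geq0$. For some $\kappa>0$ independent of $n$,
\begin{equation}\label{approximate_bounds}
1-e^{\kappa(s+1)}\leq T_n\leq e^{n-s},\qquad\iint Jq_n\leq c_+|\Omega_p|,\qquad\|\nabla T_n\|^2\leq c_+|\Omega_p|.
\end{equation}
\end{lem}
\begin{proof}
Let $X$ be the convex set of continuous pulsating functions with $0\leq Z\leq\min(1,e^{n-s})$, with the topology of locally uniform convergence. Given $Z\in X$, let $T$ be the bounded solution on $\R\times\Sigma$ of the Neumann problem
\[
c^nJT_t+\nabla^\perp\Psi_n[Z]\cdot\nabla T-\Delta T+\Lambda JT=JN\big(\max(Z,\beta)\big).
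\]
Since $\Lambda>0$, this solution exists and is unique, and the comparison principle holds for bounded functions. In particular, $T$ pulsates and $0\leq T\leq1$. On $\{s>n\}$, the left side applied to $e^{n-s}$ is at least $(Jc_+-V_0-1+\Lambda J)e^{n-s}\geq JN(Z)$. Hence $T\in X$.

By the local $W^{2,1}_p$ estimates, the map $Z\mapsto T$ has relatively compact image. It is continuous by Lemma~\ref{flow} and uniqueness. The Schauder--Tychonoff theorem gives a fixed point, $T_n$. It solves \eqref{approximate_problem} with $q_n=N(\max(T_n,\beta))-\Lambda T_n$, which has the stated properties. On $\{s<-1\}$ we have $q_n=\Lambda(1-T_n)$. Comparing $1-T_n$ there with $e^{\kappa(s+1)}$, for small $\kappa$, gives the lower bound on $T_n$.

For $W=\Phi(T_n)$, the analogue of \eqref{identity} is
\begin{equation}\label{variable_identity}
\iint\zeta\big(\Phi'(T_n)Jq_n-\Phi''(T_n)|\nabla T_n|^2\big)=\iint(c^n\zeta)'JW+\iint\zeta'\big(W_x+\Psi_n[T_n]W_y\big).
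\end{equation}
Take $\Phi(T)=T$ or $\Phi(T)=T-T^2/2$, take $\zeta=\zeta_{-r,r}$, and let $r\to\infty$. As $T_n$ has constant limits, $\nabla T_n$ vanishes at infinity. So the right side tends to $c_-\Phi(1)|\Omega_p|+\iint(c^n)'JW\leq c_+|\Omega_p|$. This proves the last two bounds in \eqref{approximate_bounds}.
\end{proof}

Let $A_n$ be the mean temperature \eqref{mean} of $T_n$, with $c=1$. We use \eqref{variable_identity} once more, with $\Phi(T)=T$ and $\zeta=\zeta_{r,r'}/c^n$. Since $\|(c^n)'\|=O(n^{-1/2})$, we get
\begin{equation}\label{no_drift}
|A_n(r)-A_n(r')|\leq C_*\Big(\iint_{\{r<s<r'+1\}}q_n+\sup_{\{r<s<r'+1\}}|\nabla T_n|+n^{-1/2}\Big)
\end{equation}
for all $r<r'$, where $C_*$ does not depend on $n$, $r$, or $r'$. This will show that the temperature cannot drift between one front and the next.

\subsubsection*{Local limits}

Let $r_n$ be any real sequence. Along a subsequence, $c^n(r_n)$ converges to some $c\in[c_-,c_+]$, and the translates $T_n(t-r_n,\xi)$ converge locally uniformly, with their gradients, to a function $Z$. We call $Z$ a \emph{profile at $r_n$}. It describes $T_n$ near $s=r_n$.

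\begin{lem}\label{profiles}
If $r_n$ is bounded above, then $Z\equiv1$. If $r_n\to+\infty$, then either $Z$ is a constant in $[0,\theta_0]\cup\{1\}$, or $Z(ct,\xi)$ is the temperature of a smooth pulsating front with speed $c$.
\end{lem}
\begin{proof}
If $r_n\to-\infty$, the claim follows from \eqref{approximate_bounds}. In every case, $c^n(k)\to c$ uniformly for $k$ at a bounded distance from $r_n$. So the translated stream functions converge, with their gradients, to $\Psi^c[Z]$ by Lemma~\ref{flow}. By \eqref{approximate_bounds}, the function $T(t,\xi)=Z(ct,\xi)$ satisfies the hypotheses of Lemma~\ref{energy}. It has limits $\theta_+\leq\theta_-$, and by \eqref{balance} it is constant if they are equal.

If $r_n$ is bounded, then $c=c_-$, and $\theta_-=1$ by \eqref{approximate_bounds}. Our choice of $c_-$ and the last statement of Lemma~\ref{energy} force $\theta_+=1$. If $r_n\to+\infty$, then the limiting source is $f(T)$, so $T$ solves \eqref{flat}. The velocity tends to zero at both ends by Lemma~\ref{flow}, because a constant temperature generates no flow.
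\end{proof}

It remains to show that there are finitely many non-constant profiles and that their limits match.

\begin{proof}[Proof of Theorem~\ref{the_theorem}]
Part (b) consists of Corollary~\ref{gap} and Propositions~\ref{slow} and~\ref{speed}. We turn to (a).

Consider families of sequences $r^1_n,\dots,r^m_n$, defined along a common subsequence, such that $r_n^k-r_n^{k+1}\to+\infty$ and each has a non-constant profile $Z^k$. By Lemma~\ref{profiles}, $Z^k$ gives a front with speed $c_k=\lim c^n(r_n^k)$ and limits $\theta^k_\pm$. Since $c^n$ is non-decreasing, $c_1\geq\dots\geq c_m$. By \eqref{balance} and \eqref{approximate_bounds},
\[
\sum_kc_k|\Omega_p|(\theta_-^k-\theta_+^k)=\sum_k\iint Jf(Z^k)\leq c_+|\Omega_p|.
\]
Each jump $\theta^k_--\theta_+^k$ is at least $\min(1-\theta_0,1/(C\rho^2))$ by Corollary~\ref{gap}, so $m$ is bounded. We fix a family with the largest possible $m\geq0$. Then every profile at a sequence whose distance from all the $r^k_n$ tends to infinity is a constant in $[0,\theta_0]\cup\{1\}$.

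Put $\theta_-^0=0$ and $\theta_+^{m+1}=1$. We claim that $\theta_-^k=\theta_+^{k+1}$ for $0\leq k\leq m$. By a diagonal argument, there are intervals $[a_n,b_n]$ between $r_n^{k+1}$ and $r_n^k$, whose distance from all the $r_n^j$ tends to infinity, such that
\[
A_n(a_n)\to\theta_+^{k+1},\qquad A_n(b_n)\to\theta_-^k.
\]
When $k=0$ we take $b_n$ far to the right, and when $k=m$ we take $a_n$ far to the left, using \eqref{approximate_bounds}. By the maximality of $m$, uniformly for $r\in[a_n,b_n]$,
\begin{equation}\label{neck}
\sup_{\{r\leq s\leq r+1\}}\big(|\nabla T_n|+|T_n-A_n(r)|\big)+\dist\big(A_n(r),[0,\theta_0]\cup\{1\}\big)\to0.
\end{equation}

Suppose that $\theta_-^k\neq\theta_+^{k+1}$. Since $A_n$ is continuous, \eqref{neck} shows that the interval between these two numbers lies in $[0,\theta_0]$. Choose $\alpha<\alpha'$ in its interior. For large $n$, there is an interval $[r_n,r_n']\subset[a_n,b_n]$ on which $\alpha\leq A_n\leq\alpha'$ and such that $|A_n(r_n)-A_n(r_n')|=\alpha'-\alpha$. We have $r_n\to+\infty$ by the first part of Lemma~\ref{profiles}, and $T_n<\theta_0$ on $\{r_n\leq s\leq r_n'+1\}$ by \eqref{neck}. So $q_n=0$ on this set, and \eqref{no_drift} gives $\alpha'-\alpha=o(1)$. This contradiction proves the claim.

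The claim shows that $m\geq1$ and that the $m$ fronts form a terrace. The first $m-1$ of them are quenched, and their jumps add up to at most $\theta_0$. Corollary~\ref{gap} then gives $m-1\leq C\rho^2\theta_0$. The last front has left limit one, so $c_m\geq\sqrt{F_-}/C_0$ by Lemma~\ref{energy}. This proves (a).

Finally, we prove (c). Under (i) or (ii), part (b) shows that there is no quenched front, since such a front has $\theta_--\theta_+\leq\theta_0$. Under (iii), the first front of the terrace has speed
\[
c_1\geq c_m\geq\frac{\sqrt{F_-}}{C_\Omega}>C_{\Omega,\rho}\log^4(2+\|f\|_\infty),
\]
so it is not quenched, again by (b). In all three cases, the first front has right limit zero and left limit one.
\end{proof}

\end{document}
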